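\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\ve}{\varepsilon}
\renewcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Indefinite equations with degenerate weights]
{A priori bounds and nonexistence for indefinite elliptic equations with degenerate weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of
$$-\De u=a(x)u^p$$
when the weight $a$ changes sign and its zero set is singular. If $a$ is homogeneous of degree $\al>-2$ and vanishes to finite order, as does any nonzero homogeneous polynomial, we prove that there is no positive solution in $\R^N$, nor in any cone with Dirichlet conditions, in the optimal range
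$$1<p<\frac{N+2\al+2}{N-2}.$$
We deduce a priori bounds, in the whole subcritical range, for the indefinite problem of Berestycki, Capuzzo-Dolcetta and Nirenberg with any weight that is locally homogeneous up to a change of variables and has a nowhere dense zero set. We also obtain a local bound which holds at the critical exponent and at certain cusps.
\end{abstract}

\maketitle

\section{Introduction}

The rescaling method of Gidas and Spruck \cite{GS,GS2} reduces a priori bounds for superlinear elliptic problems to Liouville theorems. Consider
\begin{equation}\label{dir}
-Lu=\lambda u+a(x)u^p\ \hbox{ in }\Om,\qquad u=0\ \hbox{ on }\partial\Om,
\end{equation}
where $\Om\subset\R^N$ is a bounded domain, $N\ge2$, and $L=\sum l_{ij}\partial_{ij}+\sum l_i\partial_i+l_0$ is uniformly elliptic, with $l_{ij}\in C(\ov\Om)$ and $l_i,l_0\in L^\infty(\Om)$. If $\Om$ is smooth and $a$ is continuous and positive in $\ov\Om$, the method shows that positive solutions are uniformly bounded when
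\begin{equation}\label{sob}
1<p<\frac{N+2}{N-2}.
\end{equation}
Here and below, fractions with denominator $N-2$ are read as $+\infty$ if $N=2$, and $p$ is always finite.

Much less is known for \emph{indefinite} problems, in which $a$ changes sign. The study of a priori bounds for them was begun by Berestycki, Capuzzo-Dolcetta and Nirenberg \cite{BCN}, who assumed that $\nabla a\ne0$ on the interface between the sets $\{a>0\}$ and $\{a<0\}$, and that $p<\frac{N+2}{N-1}$. Amann and L\'opez-G\'omez \cite{AL} allowed $a^+$ to behave like a power $\gamma$ of the distance to a smooth hypersurface, under the extra restriction $p<\frac{N+1+\gamma}{N-1}$. The full range \eqref{sob} was reached by Chen and Li \cite{CL1} for nondegenerate zeros, and by Du and Li \cite{DL} for powers of the distance to a smooth hypersurface. See also \cite{LS}, and \cite{RTT} for solutions of bounded Morse index. For the critical exponent, which is the case of the prescribed scalar curvature equation, bounds near the zero set were obtained in \cite{CL2} when $\nabla a\neq0$ there, and under weaker nondegeneracy conditions in \cite{L}; see also \cite{Z}.

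The obstacle to treating general degenerate zeros is a missing Liouville theorem. Rescaling around such a zero leads to
\begin{equation}\label{cone}
-\De u=a(x)u^p\ \hbox{ in }\Si,\qquad u=0\ \hbox{ on }\partial\Si,
\end{equation}
where $\Si$ is a cone, possibly $\R^N$, and $a$ is now homogeneous of some degree $\al$. Moving planes apply to \eqref{cone} when $a$ is monotone in a fixed direction, as it is at a smooth interface. If the singular point of the zero set is isolated, one may try to use Pohozaev's identity on spheres around it. Neither remark applies to a weight as simple as $a=x_1x_2$ in $\R^3$. For this weight, the nonexistence theorems for supersolutions in $\{a>0\}$, of the type used in \cite{BCN}, stop at $p=7/3$, while the Sobolev exponent is $5$.

For the positive weight $|x|^\al$, on the other hand, Garc\'{\i}a-Meli\'an \cite{GM} proved that \eqref{cone} has no positive solution in $\R^N$ when
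\begin{equation}\label{sub}
1<p<\frac{N+2\al+2}{N-2}.
\end{equation}
Positive radial solutions exist for all larger $p$. The method of scaling spheres of Dai and Qin \cite{DQ1,DQ2} covers other nonnegative nonlinearities and many domains, and there are recent results for systems, fractional equations and parabolic equations with power weights \cite{OAI,LLZ,GWY}. All of these concern nonnegative weights. The literature thus leaves two questions which, as far as we know, are open.

\medskip
\begin{quotation}
{\bf Question A}. Let $a$ be homogeneous of degree $\al$ and change sign, for instance a homogeneous polynomial. Does \eqref{sub} rule out positive solutions of \eqref{cone}?
\end{quotation}

\medskip
\begin{quotation}
{\bf Question B}. Do the a priori bounds for \eqref{dir} hold in the whole range \eqref{sob} when the zero set of $a$ has crossings, edges or other conical singularities, not necessarily isolated?
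\end{quotation}

\medskip
We answer both in the affirmative. A \emph{cone} is any nonempty open set $\Si\subset\R^N$ with $\tau\Si=\Si$ for all $\tau>0$. A \emph{solution} of \eqref{cone} is a nonnegative function $u\in C(\R^N)$ which vanishes outside $\Si$ and satisfies the equation in $\mathcal D'(\Si)$. No growth condition is imposed. We say that $a$ has \emph{finite order} if there are a Lipschitz function $g$ on $\ov B_2$ and constants $\gamma,\delta,\sigma>0$ such that
\begin{equation}\label{F}
a\,g\ge\delta|g|^{\gamma+1}\ \hbox{ a.e. in }\Si\cap B_2,\qquad \int_{\Si\cap B_2}|g|^{-\sigma}<\infty .
\end{equation}
Every nonzero polynomial has this property, with $g=a$.

\begin{theorem}\label{th-liou}
Let $N\ge2$, $\al>-2$, and let $\Si$ be a cone. Let $a(x)=|x|^\al h(x/|x|)$ have finite order, where $h$ is bounded and measurable. If \eqref{sub} holds, then $u\equiv0$ is the only solution of \eqref{cone}.
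\end{theorem}

The case $h\equiv1$ shows that \eqref{sub} cannot be enlarged. Nor can \eqref{F} simply be dropped. Indeed, if $a=-1$ for $x_N<0$ and $a=0$ for $x_N>0$, a suitable multiple of $(1-x_N)^{-2/(p-1)}$, continued linearly to $x_N>0$, is a positive solution in $\R^N$.

For Question B, let $G$ be an open set and let $a\in C(\ov G)$ not vanish identically on any open subset of $G$. We call the pair $(G,a)$ \emph{conical} if for every $x_0\in\ov G$ there are a cone $\Si$, a function $H\in C(\ov\Si)$ homogeneous of some degree $\al\ge0$, a $C^1$ diffeomorphism $\Phi$ defined on a neighbourhood $V$ of $x_0$ with $\Phi(x_0)=0$, and a positive function $\eta\in C(V)$, such that
\begin{equation}\label{chart}
\Phi(G\cap V)=\Si\cap\Phi(V),\qquad a=\eta\cdot(H\circ\Phi)\ \hbox{ in }G\cap V.
\end{equation}

\begin{theorem}\label{th-bound}
Let $\Om$ be a bounded Lipschitz domain, let $(\Om,a)$ be conical, and assume \eqref{sob}. For every $\lambda_0>0$ there is $C>0$ such that every nonnegative solution $u\in W^{2,N}_{\rm loc}(\Om)\cap C(\ov\Om)$ of \eqref{dir} with $|\lambda|\le\lambda_0$ satisfies $u\le C$.
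\end{theorem}

At interior points, \eqref{chart} holds at Morse and Morse--Bott zeros, and at normal crossings $\phi_1^{m_1}\cdots\phi_k^{m_k}$ with arbitrary multiplicities. The zero set may also meet the boundary. For instance, any product of powers of affine functions is allowed in any Lipschitz polyhedron. On the other hand, the theorem does not include weights with different orders on the two sides of a smooth interface, for which we refer to \cite{AL,DL}.

Our last result is local. It includes the critical exponent, and makes no assumption on the shape of the zero set.

\begin{theorem}\label{th-local}
Let $N\ge2$ and $1<p\le\frac{N+2}{N-2}$. Let $a\in C^\infty(B_1)$ satisfy $a(0)=0$ and have a nonzero Taylor series at $0$. Assume that, for some $\al>0$,
\begin{equation}\label{poh}
x\cdot\nabla a\ge\al\, a\quad\hbox{in }B_1 .
\end{equation}
Then there are $\rho,C>0$ such that every positive classical solution of $-\De u=a(x)u^p$ in $B_1$ satisfies $u\le C$ in $B_\rho$.
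\end{theorem}

This applies to every nonconstant homogeneous polynomial. With $\al=3$ it also applies to the cusp $x_1^3-x_2^2$ and to the Whitney umbrella $x_1^2x_3-x_2^2$, which are not conical. We do not know whether such a bound holds for every nonzero real analytic weight.

The proofs are built on the idea of \cite{GM}. There, moving planes in Emden--Fowler variables, as in \cite{BM}, show that $|x|^{\frac{2+\al}{p-1}}u$ is monotone along rays. This monotonicity makes $u$ stable, and stable solutions are then excluded. Both ends of this argument have to be changed when $a$ changes sign.

First, in \cite{GM} the exponents $p\le\frac{N+\al}{N-2}$ are discarded beforehand by means of supersolution results, which are not available to us. Moreover, Hopf's lemma would have to be used up to the boundary of a rough cone. We observe instead that the difference between a solution and its reflection satisfies a \emph{parabolic} inequality, in which the position of the plane is the time variable, and that this inequality is forward parabolic exactly when \eqref{sub} holds. This is akin to the reflection argument for reaction--diffusion equations in \cite{J}.

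Second, the estimates for stable solutions in \cite{F,DDG} rely on the positivity of $\int a\,u^{p+1}\vp^2$. We use the same test functions, but separately in the two sets where $a$ has a sign. This only bounds a small power of $u$, and stability is used again to carry the bound across the zero set.

Theorem \ref{th-bound} then follows by rescaling, together with a dimension reduction in the style of Federer. For Theorem \ref{th-local} we localize the reflection argument, as is done for Harnack inequalities in \cite{LZ}.

Section 2 contains the facts we need about conical pairs and about stable solutions. In Section 3 we prove the monotonicity property and the three theorems.

\section{Preliminaries}

Let $\Si$ be a cone and write $\Si_R=\Si\cap B_R$ for $0<R\le\infty$. A \emph{solution in $\Si_R$} is a nonnegative function $u\in C(\ov B_R)$ which vanishes outside $\Si$ and satisfies $-\De u=au^p$ in $\mathcal D'(\Si_R)$. Whenever we speak of such solutions, we assume that $a$ is measurable and that
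\begin{equation}\label{size}
|a(x)|\le C|x|^{\al_0}\quad\hbox{for some }\al_0>-2 .
\end{equation}
We begin by checking that the usual test functions are admissible in an arbitrary cone.

\begin{lemma}\label{lem-reg}
Let $u$ be a solution in $\Si_R$. Then $u\in C^1\cap W^{2,2}_{\rm loc}$ in $\Si_R\setminus\{0\}$. If $\vp$ is Lipschitz with compact support in $B_R$, then $u^k\vp\in H^1_0(\Si_R)$ for all $k\ge1$, and
\begin{equation}\label{ident}
\int|\nabla(u\vp)|^2=\int a\,u^{p+1}\vp^2+\int u^2|\nabla\vp|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{size}, $au^p$ is locally bounded away from $0$ and belongs to $L^s_{\rm loc}$ for some $s>N/2$. Interior regularity gives the first assertion, and also $u\in H^1_{\rm loc}(\Si_R)$. Put $u_\ve=(u-\ve)^+$. Since $u_\ve\vp^2$ has compact support in $\Si_R$, we may test the equation with it, and we get
$$\int|\nabla(u_\ve\vp)|^2=\int a\,u^pu_\ve\vp^2+\int u_\ve^2|\nabla\vp|^2 .$$
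Thus $u_\ve\vp$ is bounded in $H^1_0(\Si_R)$. Letting $\ve\to0$ gives $u\vp\in H_0^1(\Si_R)$ and \eqref{ident}. The case $k>1$ follows because $u$ is locally bounded.
\end{proof}

We turn to conical pairs. This notion is invariant under $C^1$ diffeomorphisms and under multiplication of the weight by positive continuous functions. After a linear change of $(\Si,H)$, we always normalize \eqref{chart} so that $D\Phi(x_0)=I$ and $\eta(x_0)=1$.

A \emph{model} is a conical pair $(\Si,H)$ in which $\Si$ is a cone and $H$ is homogeneous of some degree $\al\geq 0$. The pair $(\Si,H)$ in \eqref{chart} is a model, since it inherits the required properties near $0$ from $(G,a)$, and then has them everywhere by homogeneity. We call it a model of $(G,a)$ at $x_0$. The \emph{spine} of a model is the linear space
$$E=\{e\in\R^N:\ \Si+se=\Si\ \hbox{ and }\ H(\cdot+se)=H\ \hbox{ for all }s\in\R\}.$$
We have $E=\R^N$ if and only if $0\in\Si$ and $H(0)\ne0$. In that case $\Si=\R^N$ and $H$ is constant.

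\begin{lemma}\label{lem-spine}
Let $(\Si,H)$ be a model with spine $E$, and let $x_1\in\ov\Si\setminus E$. Then the spine of any model $(\Si',H')$ of $(\Si,H)$ at $x_1$ contains $E+\R x_1$.
\end{lemma}

\begin{proof}
Let $\Phi,\eta$ be as in \eqref{chart} at $x_1$, and let $e=e_0+sx_1$ with $e_0\in E$. For small $r>0$, the map $T_r(x)=(1+rs)x+re_0$ preserves $\Si$ and multiplies $H$ by $(1+rs)^\al$. Put
$$S_r(y)=r^{-1}\Phi\big(T_r\Phi^{-1}(ry)\big).$$
For fixed $y$ we have $S_r(y)\to y+e$ as $r\to0$. Moreover, for small $r$, $S_r(y)\in\Si'$ if and only if $y\in\Si'$, and in that case $H'(S_r(y))=(1+o(1))H'(y)$. Since the complement of $\Si'$ is closed, $y\notin\Si'$ implies $y+e\notin\Si'$. The same holds for $-e$, so $\Si'+e=\Si'$. Finally $H'(y+e)=H'(y)$ by continuity.
\end{proof}

This allows us to prove the next two lemmas by downward induction on the dimension of the spine.

\begin{lemma}\label{lem-order}
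If $(\Si,H)$ is a model, then $H$ has finite order.
\end{lemma}

\begin{proof}
For a conical pair $(G,a)$, let $\mathcal Z$ be the complement in $\R^N$ of $\{x\in G: a(x)\ne0\}$, and put $d=\min\{1,\dist(\cdot,\mathcal Z)\}$. We claim that every $x_0\in\ov G$ has a neighbourhood $V$ such that, for some $\gamma,\delta,\sigma>0$,
\begin{equation}\label{star}
|a|\ge\delta d^\gamma\ \hbox{ in }G\cap V,\qquad\int_{G\cap V}d^{-\sigma}<\infty .
\end{equation}
Since $d\le 1$, this property persists if $\gamma$ is increased or $\sigma$ is decreased.

We argue by downward induction on the dimension of the spine $E$ of a model at $x_0$. If $E=\R^N$, then $x_0\notin\mathcal Z$ and there is nothing to prove. Otherwise $x_0\in\mathcal Z$. As $\Phi$ is bi-Lipschitz near $x_0$, we may assume that $(G,a)$ is the model $(\Si,H)$ itself and that $x_0=0$. Write $x=e+z$ with $e\in E$ and $z\in E^\perp$. By Lemma \ref{lem-spine}, the induction hypothesis and compactness, \eqref{star} holds with $V$ replaced by $K=\{|e|\le1,\ \frac12\le|z|\le1\}$, for some $\gamma\ge\al$ and $\sigma<1$.

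Since $E\subset\mathcal Z$, in the set $\{|z|\le1\}$ the function $d$ equals $\dist(\cdot,\mathcal Z)$, depends only on $z$ and is homogeneous of degree one. Hence, at the points of $\Si$ with $0<|z|\le1$,
$$|H(x)|=|z|^\al|H(z/|z|)|\ge\delta|z|^{\al-\gamma}d(x)^\gamma\ge\delta d(x)^\gamma .$$
Summing over dyadic shells, we also get
$$\int_{\Si\cap\{|e|\le1,\,|z|\le1\}}d^{-\sigma}=\sum_{j\ge0}2^{-j(\dim E^\perp-\sigma)}\int_{\Si\cap K}d^{-\sigma}<\infty .$$
This proves the claim.

By compactness, a model satisfies \eqref{star} with $V=B_2$. Let $g=d\operatorname{sgn}H$, with $g=0$ on $\mathcal Z$. This function is Lipschitz, because any segment joining points where $g$ has opposite signs meets $\mathcal Z$. It satisfies \eqref{F}.
\end{proof}

\begin{lemma}\label{lem-resc}
Let $(G,a)$ be conical, let $x_k\in G$ with $x_k\to x_0$, and let $r_k\to0^+$. Along a subsequence, there are a model $(\Si,H)$, a point $y_0\in\ov\Si$, numbers $A_k>0$, continuous maps $\Psi_k$ and functions $\eta_k$ with the following properties. On every ball, $\Psi_k(y)\to y+y_0$ and $\eta_k\to1$ uniformly. Moreover, on every ball and for $k$ large, $x_k+r_ky\in G$ if and only if $\Psi_k(y)\in\Si$, and in that case
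$$a(x_k+r_ky)=A_k\,\eta_k(y)\,H(\Psi_k(y)).$$
\end{lemma}

\begin{proof}
Let $(\Si,H)$ be a model at $x_0$, with degree $\al$ and spine $E$. We use downward induction on $\dim E$. Let $z_k\in\Si$ be the projection of $\Phi(x_k)$ onto $E^\perp$, and put $\Theta_k(y)=r_k^{-1}(\Phi(x_k+r_ky)-\Phi(x_k))$. Then $\Theta_k(y)\to y$ locally uniformly. Furthermore, $x_k+r_ky\in G$ if and only if $z_k+r_k\Theta_k(y)\in\Si$, and then
$$a(x_k+r_ky)=\eta(x_k+r_ky)\,H(z_k+r_k\Theta_k(y)).$$
If $z_k/r_k$ has a convergent subsequence, which is always the case when $E=\R^N$, we take $\Psi_k=z_k/r_k+\Theta_k$ and $A_k=r_k^\al$.

Otherwise $\hat r_k=r_k/|z_k|\to0$, and we may assume that $\hat x_k=z_k/|z_k|$ converges to some $x_1\in\ov\Si\setminus E$. We have
$$H(z_k+r_k\Theta_k(y))=|z_k|^\al H(\hat x_k+\hat r_k\Theta_k(y)).$$
By Lemma \ref{lem-spine}, the induction hypothesis applies to $(\Si,H)$, $\hat x_k$ and $\hat r_k$. It remains to compose the resulting maps and functions with $\Theta_k$.
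\end{proof}

The rest of the section concerns stable solutions. A solution in $\Si_R$ is \emph{stable} if
\begin{equation}\label{stab}
p\int a\,u^{p-1}\phi^2\le\int|\nabla\phi|^2
\end{equation}
for all $\phi\in C_c^\infty(\Si_R\setminus\{0\})$. A point has zero capacity, and $au^{p-1}\in L^s_{\rm loc}$ for some $s>N/2$. Therefore \eqref{stab} extends to all $\phi\in H_0^1(\Si_R)$ with bounded support.

\begin{lemma}\label{lem-stable}
Let $p>1$, assume \eqref{F}, and let $u$ be a stable solution in $\Si_2$.
\begin{itemize}
\item[(a)] We have $\|u\|_{H^1(B_1)}\le C$, where $C$ depends only on $N,p,\gamma,\delta,\sigma$ and on upper bounds for $\|g\|_{C^{0,1}}$ and for the integral in \eqref{F}.
\item[(b)] If moreover $\Si=\R^N$, $|a|\le K$ and $p\le\frac{N+2}{N-2}$, then
$$\sup_{B_1}u\le C\quad\hbox{and}\quad\sup_{B_1}u\le C\inf_{B_1}u,$$
where $C$ depends also on $K$.
\end{itemize}
\end{lemma}

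\begin{proof}
Let $\vp$ be Lipschitz with compact support in $B_2$. From \eqref{ident} and \eqref{stab} with $\phi=u\vp$ we get
\begin{equation}\label{cacc}
\int|\nabla(u\vp)|^2\le\frac p{p-1}\int u^2|\nabla\vp|^2 .
\end{equation}
The weight does not appear in this inequality. Going back to \eqref{ident},
\begin{equation}\label{signed}
\Big|\int a\,u^{p+1}\vp^2\Big|\le C\int u^2|\nabla\vp|^2 .
\end{equation}

Fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_{7/4}$. Let $\psi$ be either $\zeta g^+$ or $\zeta g^-$. In $\Si\cap\{\psi>0\}$ the weight has a fixed sign, and $|a|\ge\delta\psi^\gamma$. Take $\vp=\psi^k$ in \eqref{signed}, with $k=\frac{\gamma+p+1}{p-1}>1$, and put $n=\gamma+2k=(k-1)(p+1)$. By H\"older's inequality,
$$\delta\int\psi^nu^{p+1}\le C\int\psi^{2k-2}u^2\le C\Big(\int\psi^nu^{p+1}\Big)^{\frac2{p+1}}.$$
Hence $\int_{B_{7/4}}|g|^nu^{p+1}\le C$. With $\ve=\frac{\sigma(p+1)}{n+\sigma}$, it follows that
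\begin{equation}\label{small}
\int_{B_{7/4}}u^\ve\le\Big(\int_{B_{7/4}}|g|^nu^{p+1}\Big)^{\frac\sigma{n+\sigma}}\Big(\int_{\Si_2}|g|^{-\sigma}\Big)^{\frac n{n+\sigma}}\le C.
\end{equation}
The bound remains valid for smaller exponents, so we may assume $\ve<2$.

Let $q=\frac{2N}{N-2}$ if $N\ge3$, and $q=4$ if $N=2$. Define $j>1$ by $\frac12=\frac{1-1/j}q+\frac1{j\ve}$. Fix $\xi\in C_c^\infty(B_{7/4})$ with $0\le\xi\le1$ and $\xi=1$ in $B_{3/2}$. By Sobolev's inequality, \eqref{cacc} and H\"older's inequality,
\begin{equation}\label{interp}
\|u\xi^j\|_{q}\le C\|u\xi^{j-1}\|_2\le C\|u\xi^j\|_q^{1-1/j}\Big(\int_{B_{7/4}}u^\ve\Big)^{\frac1{j\ve}} .
\end{equation}
So $u$ is bounded in $L^q(B_{3/2})$, and \eqref{cacc} gives (a).

For (b), put $U=u^p$. Testing the equation with $p\,u^{2p-1}\vp^2$ gives
$$p\int a\,u^{p-1}U^2\vp^2=\frac{2p-1}p\int|\nabla U|^2\vp^2+2\int U\vp\,\nabla U\cdot\nabla\vp .$$
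Together with \eqref{stab} for $\phi=U\vp$, this yields $\frac{p-1}p\int|\nabla U|^2\vp^2\le\int U^2|\nabla\vp|^2$. We can therefore repeat \eqref{interp} with $U$ and $\ve/p$ in place of $u$ and $\ve$, and $U$ is bounded in $L^q(B_{3/2})$. Thus the potential $au^{p-1}$ is bounded in $L^s(B_{3/2})$, where $s=\frac{qp}{p-1}$. Since $(N-2)(p-1)\le4$, we have $s>N/2$. Harnack's inequality for such potentials \cite{T} gives $\sup_{B_1}u\le C\inf_{B_1}u$, and the infimum is bounded by (a).
\end{proof}

\begin{theorem}\label{th-stable}
Under the assumptions of Theorem \ref{th-liou}, every stable solution of \eqref{cone} vanishes identically.
\end{theorem}

\begin{proof}
Let $\be=\frac{2+\al}{p-1}$. For every $R>0$, the function $R^\be u(Rx)$ is a stable solution with the same weight. Lemma \ref{lem-stable}(a) gives
$$\int_{B_R}|\nabla u|^2\le CR^{N-2-2\be},\qquad\int_{B_R}u^2\le CR^{N-2\be}.$$
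Condition \eqref{sub} means that $2\be>N-2$. So $u$ is constant by the first inequality, and the constant is zero by the second.
\end{proof}

\section{Proof of the main results}

Given $\al>-2$ and $p$ satisfying \eqref{sub}, we set
\begin{equation}\label{const}
\be=\frac{2+\al}{p-1},\qquad\kappa=2\be-(N-2)>0,\qquad b=\be(N-2-\be).
\end{equation}
The constant $b$ may have either sign, but we always have $\kappa\be+b=\be^2$. The following monotonicity property is behind all three theorems. It does not involve the sign of $a$.

\begin{theorem}\label{th-mono}
Let $\al>-2$, and assume \eqref{sub} and \eqref{size}. Suppose that $|x|^{-\al}a(x)$ is nondecreasing along rays in $\Si_R$, and let $u$ be a solution in $\Si_R$. Assume that either
\begin{itemize}
\item[(a)] $R=\rho=\infty$, or
\item[(b)] $R=1$, $0<\rho<1$, and
\begin{equation}\label{outer}
|x|^\be u(x)\le u(x/|x|)\quad\hbox{for }0<|x|\le\rho^2 .
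\end{equation}
\end{itemize}
Then $|x|^\be u(x)$ is nondecreasing along rays in $\Si_\rho$, and $u$ is stable in $\Si_\rho$.
\end{theorem}

\begin{proof}
Let $\omega=\Si\cap S^{N-1}$, and put
$$w(t,\theta)=e^{\be t}u(e^t\theta),\qquad h(t,\theta)=e^{-\al t}a(e^t\theta).$$
Then $h$ is nondecreasing in $t$, and
\begin{equation}\label{ef}
\kappa w_t-w_{tt}-\De_\theta w+bw=h\,w^p\quad\hbox{a.e. in }(-\infty,\log R)\times\omega .
\end{equation}
Let $\mu_1$ be any real number in case (a), and $\mu_1=\log\rho$ in case (b). Since $u$ is locally bounded, there are constants $C_1,C_2>0$ such that, for $t\le\mu_1$,
\begin{equation}\label{bounds}
w\le C_1e^{\be t},\qquad p|h|w^{p-1}=p|x|^2|a|u^{p-1}\le c(t):=C_2e^{(2+\al_0)t}.
\end{equation}
The function $c$ is increasing, and integrable on $(-\infty,\mu_1)$.

For $\mu\le\mu_1$, $0<s<\log R-\mu$ and $\theta\in\omega$, define
$$w_\pm=w(\mu\pm s,\theta),\qquad Z(\mu,s,\theta)=w_--w_+ .$$
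We claim that $Z\le0$. For both signs, $\partial_\mu w_\pm$ and $\partial_s^2w_\pm$ are the values of $w_t$ and $w_{tt}$ at $(\mu\pm s,\theta)$. So \eqref{ef} and the monotonicity of $h$ give, for every $\mu$ and a.e. $(s,\theta)$,
\begin{align*}
\kappa Z_\mu-Z_{ss}-\De_\theta Z+bZ&=h(\mu-s,\theta)w_-^p-h(\mu+s,\theta)w_+^p\\
&\le h(\mu-s,\theta)(w_-^p-w_+^p).
\end{align*}
Where $Z>0$ we have $0<w_-^p-w_+^p\le p\,w_-^{p-1}Z$. Hence, by \eqref{bounds},
\begin{equation}\label{parab}
\kappa Z_\mu-Z_{ss}-\De_\theta Z\le(c(\mu)-b)Z\quad\hbox{in }\{Z>0\}.
\end{equation}

Fix $\mu_0<\mu_1$, and put
$$y(\mu)=C_1\exp\Big(\be\mu_0+\frac1\kappa\int_{\mu_0}^\mu(c(t)-b)\,dt\Big),\qquad Y=Z-y .$$
The function $Z$ extends continuously to the closure of its domain. It vanishes for $s=0$ and for $\theta\in\partial\omega$, and $Z\le C_1e^{\be(\mu-s)}$. In case (b), \eqref{outer} shows that $Z=w(2\mu,\theta)-w(0,\theta)\le0$ for $s=-\mu$. Consequently $Y\le0$ for $\mu=\mu_0$, and the set $\{Y\ge0,\ \mu_0\le\mu\le\mu_1\}$ is compact and does not meet the lateral boundary.

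Since $\kappa y'=(c-b)y$, the function $Y$ satisfies inequality \eqref{parab} in $\{Y>0\}$. Multiplying by $Y^+$ and integrating in $(s,\theta)$, we obtain
$$\frac\kappa2\,\frac d{d\mu}\int(Y^+)^2\le(c(\mu)-b)\int(Y^+)^2 .$$
As $\kappa>0$, Gronwall's lemma gives $Y^+\equiv0$. Recalling that $\kappa\be+b=\be^2$, we find
$$Z(\mu,s,\theta)\le C_1\exp\Big(\frac1\kappa\Big(\be^2\mu_0-b\mu+\int_{-\infty}^{\mu_1}c(t)\,dt\Big)\Big).$$
Letting $\mu_0\to-\infty$ proves the claim. Given $t_1<t_2\le\mu_1$, the choice $\mu=\frac{t_1+t_2}2$, $s=\frac{t_2-t_1}2$ yields $w(t_1,\theta)\le w(t_2,\theta)$. This is the asserted monotonicity.

To prove stability, let $\tau>1$ and $u_\tau(x)=\tau^\be u(\tau x)$. In $\Si_{\rho/\tau}\setminus\{0\}$ we have $v=u_\tau-u\ge0$ and $-\De u_\tau=\tau^{-\al}a(\tau x)u_\tau^p\ge a\,u_\tau^p$. Thus
$$-\De v\ge c_\tau v,\qquad c_\tau=p\,a\int_0^1(u+sv)^{p-1}ds .$$
By the strong maximum principle, on each component of $\Si_{\rho/\tau}\setminus\{0\}$ either $v>0$ or $v\equiv0$. In the second case $u(x)=\tau^{-k\be}u(\tau^{-k}x)$ for all $k$, so that $u$ and $c_\tau$ vanish on that component. Let $\phi\in C_c^\infty(\Si_\rho\setminus\{0\})$, and take $\tau$ close to $1$. On each component where $v>0$,
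$$\int|\nabla\phi|^2\ge\int\nabla v\cdot\nabla\Big(\frac{\phi^2}v\Big)\ge\int c_\tau\phi^2 .$$
Summing over the components and letting $\tau\to1$, we arrive at \eqref{stab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-liou}]
The function $|x|^{-\al}a(x)$ is constant along rays, and \eqref{size} holds with $\al_0=\al$. So every solution is stable by Theorem \ref{th-mono}(a), and vanishes by Theorem \ref{th-stable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-bound}]
Suppose that $u_k$ solves \eqref{dir} with $|\lambda_k|\le\lambda_0$, and that $M_k=\max u_k=u_k(x_k)\to\infty$. We may assume that $x_k\to x_0\in\ov\Om$. Put
$$F_k(r)=r^2M_k^{p-1}\sup_{\Om\cap B_r(x_k)}|a|,\qquad r_k=\sup\{r>0:\ F_k(r)\le1\}.$$
Then $r_k>0$. Also $r_k\to0$, because $a$ does not vanish identically near $x_0$. Since $F_k$ is nondecreasing and left continuous,
\begin{equation}\label{scale}
F_k(r_k)\le1<F_k(2r_k).
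\end{equation}

Apply Lemma \ref{lem-resc}, and put $\Lambda_k=r_k^2M_k^{p-1}A_k$. The function $H$ is nonzero somewhere in $\Si\cap B_1(y_0)$, so the first inequality in \eqref{scale} bounds $\Lambda_k$ from above. As $H$ is locally bounded, the second one bounds $\Lambda_k$ away from zero. We may thus assume that $\Lambda_k\to\Lambda\in(0,\infty)$.

Let $v_k(y)=u_k(x_k+r_ky)/M_k$, extended by zero outside $\Om_k=(\Om-x_k)/r_k$. Then $0\le v_k\le v_k(0)=1$, and
$$-\sum l_{ij}\partial_{ij}v_k-r_k\sum l_i\partial_iv_k=r_k^2(l_0+\lambda_k)v_k+\Lambda_k\eta_kH(\Psi_k)v_k^p\quad\hbox{in }\Om_k,$$
where the coefficients are evaluated at $x_k+r_ky$. The right-hand sides are locally uniformly bounded, and the domains $\Om_k$ satisfy a uniform exterior cone condition. By the interior and boundary H\"older estimates \cite[Sections 9.8 and 9.9]{GT}, a subsequence converges locally uniformly in $\R^N$ to a function $v\ge0$ with $v(0)=1$.

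Every compact subset of $\Si-y_0$ lies in $\Om_k$ for large $k$. Interior $W^{2,q}$ estimates therefore give
$$-\sum l_{ij}(x_0)\partial_{ij}v=\Lambda H(y+y_0)v^p\quad\hbox{in }\Si-y_0 .$$
If $y+y_0\notin\Si$, Brouwer's theorem provides points $y_k\to y$ with $\Psi_k(y_k)=y+y_0$. Then $y_k\notin\Om_k$, and so $v(y)=0$.

After a translation and a linear change of variables, $v$ is a nontrivial solution of \eqref{cone}, where the cone and the weight form a model. The weight has finite order by Lemma \ref{lem-order}. Its degree is nonnegative, so \eqref{sob} implies \eqref{sub}. This contradicts Theorem \ref{th-liou}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-local}]
After a fixed dilation, we may assume that the hypotheses hold in a neighbourhood of $\ov B_2$. Since $\al>0$, condition \eqref{sub} is satisfied. By \eqref{poh}, $|x|^{-\al}a(x)$ is nondecreasing along rays. Let $m\ge1$ be the order of vanishing of $a$ at $0$, and put $\be_0=\frac{2+m}{p-1}$. All constants below are independent of $u$.

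\smallskip
\noindent\emph{Step 1: estimates in a ball where $u$ is stable.} As $r\to0$, the functions $a_r(x)=r^{-m}a(rx)$ converge in $C^m(\ov B_2)$ to a nonzero homogeneous polynomial $P$ of degree $m$. Choose a unit vector $e$ with $P(e)\ne0$. There is $r_0\in(0,\frac14]$ such that $|\partial_e^ma_r|\ge\frac12|P(e)|$ in $B_2$ for $r\le r_0$.

A function $f$ with $|f^{(m)}|\ge1$ on an interval satisfies $|\{|f|\le s\}|\le C_ms^{1/m}$ (see \cite{CCW}). Applying this on the lines parallel to $e$, we get $\int_{B_2}|a_r|^{-1/(2m)}\le C$. So $a_r$ satisfies \eqref{F} with $g=a_r$, uniformly for $r\le r_0$. The function $r^{\be_0}u(rx)$ is a solution with weight $a_r$. Hence, if $r\le r_0$ and $u$ is stable in $B_{2r}$, Lemma \ref{lem-stable}(b) gives
\begin{equation}\label{harn}
\max_{\ov B_r}u\le C_0r^{-\be_0},\qquad\max_{\ov B_r}u\le C_0I_r,\qquad\hbox{where }I_r=\min_{\ov B_r}u .
\end{equation}

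\smallskip
\noindent\emph{Step 2: a lower bound on the unit sphere.} Fix $\nu$ with $\max\{N-2,\be\}<\nu<2\be$. We claim that \eqref{harn} implies
\begin{equation}\label{lower}
\min_{\partial B_1}u\ge c_0\,r^\nu I_r .
\end{equation}
For $0<\ve\le1$ and $r\le|x|\le2$, put
$$W=\ve I_r(r/|x|)^\nu,\qquad\underline u=W-\ve I_r(r/2)^\nu .$$
Then $0\le\underline u\le W$ and $\De\underline u=\nu(\nu-N+2)|x|^{-2}W>0$. Let us check that $\De\underline u\ge a^-\underline u^p$ for a suitable $\ve$. If $m>\al$, then $|x|^{-\al}a(x)\to0$ at the origin, so $a\ge0$ by monotonicity and the inequality is clear. If $m\le\al$, then $\nu>\be_0$, and \eqref{harn} gives $W\le\ve C_0|x|^{-\be_0}$. Since $|a|\le C|x|^m$, we obtain $a^-\underline u^p\le C\ve^{p-1}|x|^{-2}W$. So the inequality holds if $\ve$ is small, independently of $r$.

On the other hand, $\De u\le a^-u^p$, and $\underline u\le u$ on $\partial B_r\cup\partial B_2$. The function $\underline u-u$ is subharmonic where it is positive, and therefore $\underline u\le u$ in $B_2\setminus B_r$. This proves \eqref{lower}.

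\smallskip
\noindent\emph{Step 3: stability in a fixed ball.} Since $u$ is continuous and positive, \eqref{outer} holds for small $\rho$. Let $\rho$ be the largest number in $(0,2r_0]$ for which it holds. By Theorem \ref{th-mono}(b), $u$ is stable in $B_\rho$. Hence \eqref{harn} and \eqref{lower} hold with $r=\rho/2$.

If $\rho<2r_0$, there is equality in \eqref{outer} at some point $x$ with $|x|=\rho^2\le r$. Then
$$c_0(\rho/2)^\nu I_r\le u(x/|x|)=\rho^{2\be}u(x)\le C_0\rho^{2\be}I_r .$$
As $\nu<2\be$, this bounds $\rho$ from below. In either case $\rho\ge\rho_0$, for some $\rho_0\in(0,2r_0]$ independent of $u$. So $u$ is stable in $B_{\rho_0}$, and \eqref{harn} gives $u\le C_0(\rho_0/2)^{-\be_0}$ in $B_{\rho_0/2}$.
\end{proof}

\end{document}
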